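\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GNP}{\mathcal{G}(n,p)}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wbd}{\widetilde{\mathbf{d}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{On the second order term in the resilience of Hamiltonicity\\ in random and pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that the random graph $\GNP$, once it is Hamiltonian, stays Hamiltonian after the deletion of a $(\frac12-\eps)$-fraction of the edges at each vertex. We find the order of the error term. Let $s=\sqrt{np(1-p)}$. For $\frac{\ln n+\ln\ln n+\omega(1)}{n}\le p\le 1-\frac{\omega(1)}{n}$ we prove that with high probability a Hamilton cycle survives if every vertex of small degree keeps two edges and every other vertex $v$ loses at most $d(v)/2-3s$ edges. In the same range, the local resilience of Hamiltonicity is the minimum of $\delta(G)-1$ and $np/2-\Theta(s)$.

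The method also shows that in an $(n,d,\lambda)$-graph with $d/\lambda$ larger than an absolute constant, every spanning subgraph of minimum degree at least $(d+\lambda)/2+1$ is Hamiltonian. This is sharp up to the additive $1$, and answers a question of Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov. Finally, we prove the resilience version of Chv\'atal's theorem conjectured by Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus.
\end{abstract}

\section{Introduction}
A graph is \emph{Hamiltonian} if it has a cycle through all of its vertices. We denote this property by $\HAM$. It is hard to recognize in general, but in two classical settings it is governed by the degrees. By Dirac's theorem, minimum degree $n/2$ forces a Hamilton cycle in any graph on $n\ge3$ vertices. In the binomial random graph $\GNP$, by the results of Bollob\'as \cite{Bol} and of Koml\'os and Szemer\'edi \cite{KS}, a Hamilton cycle is present with high probability (w.h.p.) once $p\ge\frac{\ln n+\ln\ln n+\omega(1)}{n}$, which is exactly when the minimum degree is w.h.p.\ at least $2$.

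Resilience joins these two theorems. One samples a random graph, lets an adversary delete a limited number of edges at each vertex, and asks whether a Hamilton cycle remains. At a typical vertex the critical number is about half of the degree. This paper is about its deviation from one half.

\subsection{Types of resilience}
Sudakov and Vu \cite{SV} defined the \emph{local resilience} $r_\ell(G,\HAM)$ as the least maximum degree of a subgraph $H\subseteq G$ for which $G-H$ is not Hamiltonian. Ben-Shimon, Krivelevich and Sudakov \cite{BKS} gave each vertex its own budget.

\begin{defn}
For a sequence $\bk=(k_1,\ldots,k_n)$, a graph $G$ on $[n]$ is \emph{$\bk$-resilient} with respect to $\HAM$ if $G-H$ is Hamiltonian whenever $H\subseteq G$ and $d_H(v)\le k_v$ for all $v$.
\end{defn}

Two choices of $\bk$ have received most attention: uniform budgets, which give the local resilience, and budgets proportional to the degrees $d_v=d_G(v)$. Our main theorem covers both.

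\subsection{Previous work}
The main theorem of \cite{BKS} states that for every $\eps>0$ and $p\ge\frac{\ln n+\ln\ln n+\omega(1)}{n}$, w.h.p.\ $\GNP$ is $\bk$-resilient with $k_v=d_v-2$ when $d_v<np/100$ and $k_v=(\frac13-\eps)d_v$ otherwise. It follows that $r_\ell(G,\HAM)=\delta(G)-1$ for $p\le\frac{1.02\ln n}{n}$. Lee and Sudakov \cite{LS} then proved that the local resilience is $(\frac12+o(1))np$ whenever $np/\ln n\to\infty$, as conjectured in \cite{SV}. Montgomery \cite{Mon} and Nenadov, Steger and Truji\'c \cite{NST} obtained the fraction $\frac12-\eps$ from the moment that the random graph process has minimum degree $2$; in \cite{NST} the vertices of very small degree need only keep two edges. Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus \cite{CEKKO} proved a resilience version of P\'osa's degree sequence theorem, and conjectured one of Chv\'atal's theorem.

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved that it is Hamiltonian if $d/\lambda$ is a large enough constant. Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKL} showed that if $d/\lambda\ge C(\gamma)$, then so is every spanning subgraph of minimum degree at least $(\frac12+\gamma)d$. Their $C(\gamma)$ is of tower type. They observed that it must be $\Omega(1/\gamma)$, and asked for the optimal dependence.

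All of these resilience theorems leave a fixed fraction of the degree as slack.

\subsection{Our results}
Let $s=\sqrt{np(1-p)}$, which is asymptotically the standard deviation of a degree. We consider the range
\begin{equation}\label{e:range}
\frac{\ln n+\ln\ln n+\omega(1)}{n}\le p\le 1-\frac{\omega(1)}{n},
\end{equation}
where the upper bound says only that $s\to\infty$. For a constant $K$ define $\wbd(K)=(\widetilde d_1,\ldots,\widetilde d_n)$ by
\begin{enumerate}
\item $\widetilde d_v=d_v-2$ if $d_v<np/100$;
\item $\widetilde d_v=\min\left\{d_v-\frac{np}{200},\ \frac12\max\{d_v,np\}-Ks\right\}$ otherwise.
\end{enumerate}

\begin{main}\label{t:main}
If $p$ satisfies \eqref{e:range}, then w.h.p.\ $G\sim\GNP$ is $\wbd(3)$-resilient with respect to $\HAM$, and is not $\wbd(\frac1{10})$-resilient.
\end{main}

In the second case of the definition we have $\widetilde d_v\ge d_v/2-Ks$. Thus the fraction $\frac13-\eps$ of \cite{BKS}, and the fraction $\frac12-\eps$ of \cite{Mon,NST}, can be replaced by $\frac12-O(s/np)$. For uniform budgets we get the following.

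\begin{main}\label{t:local}
If $p$ satisfies \eqref{e:range}, then w.h.p.\ $G\sim\GNP$ satisfies
\[
\min\left\{\delta(G)-1,\ \frac{np}{2}-3s\right\}\le r_\ell(G,\HAM)\le\min\left\{\delta(G)-1,\ \frac{np}{2}-\frac{s}{10}\right\}.
\]
\end{main}

The minimum degree crosses $np/2$ at $p\sim c^*\ln n/n$, where $c^*=2/(1-\ln2)\approx6.52$. So, within \eqref{e:range}, the local resilience is exactly $\delta(G)-1$ for $p\le(c^*-\eps)\ln n/n$, and is $np/2-\Theta(s)$ for $p\ge(c^*+\eps)\ln n/n$. We do not determine the constant in the second order term. For pseudorandom graphs we can.

\begin{main}\label{t:spectral}
There is a constant $C$ such that if $G$ is an $(n,d,\lambda)$-graph with $d\ge C\lambda>0$, then every spanning subgraph of $G$ with minimum degree at least $\frac{d+\lambda}{2}+1$ is Hamiltonian.
\end{main}

Since $\lambda\ge1$, one may take $C(\gamma)=\max\{C,3/(2\gamma)\}$ above, so the optimal dependence is linear in $1/\gamma$. The additive $1$ cannot simply be dropped. Indeed, the Cayley graph on $\mathbb F_2^{2m}$ generated by the solutions of $x_1x_2+\dots+x_{2m-1}x_{2m}=1$ has nontrivial eigenvalues $\pm\lambda$, where $\lambda=2^{m-1}$ and $d/\lambda=2^m-1$. The two level sets of a character with eigenvalue $\lambda$ induce a disconnected $\frac{d+\lambda}2$-regular spanning subgraph.

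Our last result is the conjecture of \cite{CEKKO}, where the analogue for perfect matchings was proved.

\begin{main}\label{t:chvatal}
For every $0<\eps<\frac12$ there is $C$ such that for $p\ge C\ln n/n$ the following holds w.h.p.\ for $G\sim\GNP$. If $H\subseteq G$ has degrees $h_1\ge\dots\ge h_n$, and for every $1\le i<n/2$
\[
h_i\le(n-i)p-\eps np\qquad\text{or}\qquad h_{n-i-\lfloor\eps n\rfloor}\le ip-\eps np,
\]
then $G-H$ is Hamiltonian.
\end{main}

\subsection{Organization}
Section \ref{s:prelim} collects our tools. The main one is the theorem of \cite{DKL}, built on \cite{DMMPS}, that bipartite expanders have Hamilton paths with prescribed ends. Section \ref{s:ham} is deterministic. It shows that a sparse graph with degrees near one half of the ambient degree is Hamiltonian unless one of two explicit conditions on its nearly balanced cuts fails. No slack is needed in the degrees, and this is what makes the second order term accessible. Section \ref{s:random} treats $\GNP$, and includes the adversary's strategy, which comes from a Gaussian comparison. The four theorems are deduced in Section \ref{s:proofs}, and Section \ref{s:conclusion} lists what remains open.

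\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
For vertex sets $X,Y$ of a graph $G=(V,E)$, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $xy\in E$. Put $e(X)=e(X,X)/2$ and $d(v,X)=e(\{v\},X)$. The set $N(X)$ consists of all vertices with a neighbor in $X$, and may meet $X$. We write $x_+=\max\{x,0\}$. For constants, $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

A \emph{pairing} is a set $M$ of disjoint pairs of vertices, not necessarily edges. An \emph{$M$-cycle} is a Hamilton cycle of the multigraph $G+M$ that uses every pair of $M$. Given $M$, put $V^0=V\setminus V(M)$, and let $w$ assign weight $1$ to the vertices of $V^0$ and $\frac12$ to those of $V(M)$. The \emph{imbalance} of a partition $(A,B)$ of $V$ is the integer
\[
t_M(A,B)=w(A)-w(B)=|A|-|B|-|M[A]|+|M[B]|,
\]
where $M[A]$ is the set of pairs inside $A$.

\subsection{Tools}
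We use the theorems of Hall and Menger, Chernoff's bounds, the local lemma, the Efron--Stein inequality and Gaussian concentration in their usual forms \cite{AS,BLM}. We also need the following two inequalities from \cite{BLM}. \emph{Bennett's inequality} states that a sum of independent centered variables, each at most $b$ and with total variance at most $\sigma^2$, exceeds $x$ with probability at most $\exp(-\sigma^2b^{-2}\phi(bx/\sigma^2))$. Here $\phi(u)=(1+u)\ln(1+u)-u\ge\frac u2\ln(1+u)$. The \emph{Sudakov--Fernique inequality} states that if finite centered Gaussian processes satisfy $\E(X_a-X_b)^2\le\E(Y_a-Y_b)^2$ for all $a,b$, then $\E\max X_a\le\E\max Y_a$.

\begin{thm}[\cite{DKL}]\label{t:bip}
There is a constant $C$ with the following property. Let $G$ be bipartite with both sides of size $m$. Suppose that $|N(X)|\ge C|X|$ for every subset $X$ of a side with $|X|\le m/2C$, and that any two sets of size at least $m/2C$ in different sides are joined by an edge. Then any two vertices in different sides are the ends of a Hamilton path.
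\end{thm}

\begin{defn}
Let $0<p\le1$ and $0<\eta\le\frac12$. A graph on $n$ vertices is \emph{$(p,\eta)$-sparse} if $d:=pn\ge1/\eta$ and $e(X,Y)\le p|X||Y|+\eta d\sqrt{|X||Y|}$ for all $X,Y\subseteq V$.
\end{defn}

Until the end of Section \ref{s:ham}, $n$ is the order of $G$ and $d=pn$. A subgraph with at least $\beta n$ vertices is $(p,\eta/\beta)$-sparse. Also $\Delta(G)\le d^2$: for $p\le\frac12$ apply the definition to a vertex and its neighborhood, and otherwise use $n\le2d$.

\begin{lem}\label{l:exp}
If $G$ is $(p,\eta)$-sparse and every vertex of $X$ has at least $\alpha d$ neighbors in $Y$, then $|Y|\ge\min\{\alpha n/2,\ (\alpha/2\eta)^2|X|\}$.
\end{lem}
\begin{proof}
One of the two terms of $p|X||Y|+\eta d\sqrt{|X||Y|}$ is at least $\alpha d|X|/2$.
\end{proof}

\begin{lem}\label{l:split}
Let $\eta\ll\alpha,1/k$, let $G$ be $(p,\eta)$-sparse, and let $W\subseteq V$ be linearly ordered. Then $W$ has a partition into parts $W_1,\ldots,W_k$, with sizes differing by at most one, such that $|W_i\cap I|\le|I|/k+2$ for every interval $I$ of $W$, and $d(v,W_i)\ge d(v,W)/2k$ for every $v\in V$ with $d(v,W)\ge\alpha d$.
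\end{lem}
\begin{proof}
Cut $W$ into consecutive blocks of size $k$, the last possibly shorter, and send each block to the $k$ parts by an independent random injection. The size conditions always hold. Each $d(v,W_i)$ is a sum of independent indicators with mean $d(v,W)/k$, so the condition at $v$ fails with probability at most $ke^{-\alpha d/8k}$. This event is mutually independent of all but $kd^4$ of the others, and the local lemma applies.
\end{proof}

\begin{lem}\label{l:reg}
For every $\eps>0$ there is $K$ such that the following holds for small enough $\eta$. Every $(p,\eta)$-sparse graph has a partition into \emph{clusters} $V_1,\ldots,V_r$, with $1/\eps\le r\le K$ and sizes differing by at most one, and numbers $\rho_{ij}\ge0$, such that:
\begin{enumerate}
\item[(i)] if $\rho_{ij}>0$ then $i\ne j$, and $|e(X,Y)-\rho_{ij}|X||Y||\le\eps p|X||Y|$ for all $X\subseteq V_i$, $Y\subseteq V_j$ with $|X|\ge\eps|V_i|$, $|Y|\ge\eps|V_j|$;
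\item[(ii)] $\big|e(X,Y)-\sum_{i,j}\rho_{ij}|X\cap V_i||Y\cap V_j|\big|\le10\eps dn$ for all $X,Y\subseteq V$.
\end{enumerate}
\end{lem}
\begin{proof}
Any two sets of size at least $\eta n$ have density at most $2p$. So the sparse regularity lemma of Kohayakawa and R\"odl \cite{Koh} gives such a partition in which all but $\eps r^2$ pairs of clusters are \emph{regular}, that is, satisfy the estimate in (i) with $\rho_{ij}$ their density. Put $\rho_{ij}=0$ for the other pairs and for $i=j$, and let $m=\lceil n/r\rceil$. By sparseness, each of these at most $3\eps r^2$ ordered pairs contributes at most $2pm^2$ to the error in (ii), and each regular pair contributes at most $2\eps pm^2$.
\end{proof}

\section{From pseudorandomness to Hamiltonicity}\label{s:ham}
We find $M$-cycles in three classes of graphs, each time using the previous ones. The pairs of $M$ will stand for paths that have already been built.

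\subsection{Bipartite expanders}
The first lemma uses the tree embedding method of Friedman and Pippenger \cite{FP}, with removal of leaves as in \cite{DKN}. Linking a linear number of pairs by paths of bounded average length is also done in \cite{DKL}.

\begin{lem}\label{l:core}
Let $\eps\ll\gamma$. Let $G$ be a $(p,\eps)$-sparse bipartite graph with sides $A,B$, and let $M$ be a pairing with $|M|\le\eps n$ and $t_M(A,B)=0$. Suppose that $d(v,V^0)\ge\gamma d$ for all $v$, and that $e(X,Y)>0$ for all $X\subseteq A$, $Y\subseteq B$ of size at least $\eps n$. Then $G$ has an $M$-cycle.
\end{lem}
\begin{proof}
Let $C$ be as in Theorem \ref{t:bip}. Split $V^0$ into two parts $R,R'$ by Lemma \ref{l:split}. By Lemma \ref{l:exp}, all $X\subseteq V$ satisfy
\begin{equation}\label{e:RR}
|N(X)\cap R|,\ |N(X)\cap R'|\ \ge\ \min\{\gamma n/8,\ (C+3)|X|\}.
\end{equation}
We first link $M$ into a single path through $R$. Let $q=\lfloor\gamma n/50\rfloor$. Consider forests $F\subseteq G$ on fewer than $q$ vertices, with root set $V(M)$ and all other vertices in $R$, in which each vertex $x$ has $c(x)\le2$ children. Put $c(x)=0$ for $x\notin V(F)$, and
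\[
f(X)=|(N(X)\cap R)\setminus V(F)|-\sum_{x\in X}(2-c(x)).
\]
Call $F$ \emph{good} if $f(X)\ge0$ whenever $|X|\le2q$, and call such a set $X$ \emph{tight} if $f(X)=0$. By \eqref{e:RR} these sets have $|N(X)\cap R|\ge3|X|$. Hence the edgeless forest is good, and tight sets have size at most $|V(F)|<q$. As $f$ is submodular, in a good forest any union of tight sets is tight.

Removing a childless vertex $y$ with parent $x$ changes $f(X)$ by $\mathbf 1_{y\in N(X)}-\mathbf 1_{x\in X}\ge0$, so it preserves goodness. Conversely, any $x\in V(F)$ with $c(x)<2$ can be given a new child so that $F$ stays good. Otherwise each $y\in(N(x)\cap R)\setminus V(F)$ lies in $N(X_y)$ for a tight set $X_y$ not containing $x$. The union $X$ of these sets is tight, and $f(X\cup\{x\})=-(2-c(x))<0$, a contradiction.

Suppose that $M$ has been linked into $j\ge2$ disjoint paths, and that $F$ is a good forest with the same vertices in which the ends of the paths are childless roots. Let $h$ be minimal with $2^{h-1}\lfloor j/2\rfloor\ge\eps n$. Since $j\le\eps n$, we have $2^hj\le12\eps n$. From one end of each path grow a complete binary tree of depth $h$, adding at most $24\eps n$ vertices in all. Each tree has at least $2^{h-1}$ vertices in each side, so some edge joins one of the first $\lfloor j/2\rfloor$ trees to one of the others. This links two paths using at most $2h$ new vertices. Remove the other new vertices, leaf by leaf, and repeat. The links use at most $\sum_{j\le\eps n}2\log_2(12\eps n/j)\le11\eps n$ vertices in total, so $|V(F)|\le40\eps n<q$ throughout.

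We obtain a path $P$ of $G+M$ containing $M$. (If $M=\emptyset$, let $P$ be any edge.) Adding a child to one end if necessary, we may assume that its ends are in different sides. Then
\[
|V(P)\cap A|-|V(P)\cap B|=|M[A]|-|M[B]|=|A|-|B|.
\]
So deleting the interior of $P$ leaves a bipartite graph with two sides of the same size $m\ge n/4$, which contains $R'$. In it, sets of size less than $\eps n$ expand by a factor $C$, by \eqref{e:RR}, and larger subsets of a side have at least $m-\eps n$ neighbors. Theorem \ref{t:bip} gives a Hamilton path of this graph between the ends of $P$, which completes the $M$-cycle.
\end{proof}

\subsection{From robust expansion to Hamiltonicity}
The next theorem is a sparse, undirected counterpart of the theorem of K\"uhn, Osthus and Treglown \cite{KOT} on robust expanders. We cover most vertices by a chain of perfect matchings, as in \cite{FHMV,Muy}, and lead the resulting paths into a single bipartite expander. As in \cite{DKL}, the expander comes from a regular pair.

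\begin{thm}\label{t:robust}
For all $0<\gamma,\nu\le1$ there is $\eta>0$ such that the following holds. Let $G$ be $(p,\eta)$-sparse and let $M$ be a pairing with $|M|\le\eta n$. Suppose that $d(v,V^0)\ge\gamma d$ for all $v$, and that
\begin{equation}\label{e:robust}
e(X,Y)\ge\nu dn\quad\text{whenever}\quad|X|,|Y|\ge\gamma n/100\ \text{ and }\ |X|+|Y|\ge(1-\nu)n.
\end{equation}
Then $G$ has an $M$-cycle.
\end{thm}
\begin{proof}
Take $\eps\ll\gamma,\nu$, let $K=K(\eps)$ be as in Lemma \ref{l:reg}, and take $\eta\ll\eps'\ll1/k\ll1/K$.

\smallskip\noindent\emph{Step 1: the bipartite expander.}
Split $V^0$ into $W_1,W_2$ by Lemma \ref{l:split}, so that every vertex has at least $\gamma d/4$ neighbors in each. Apply Lemma \ref{l:reg} to $G[W_1]$ with parameter $\eps$. By (ii), some pair of clusters has $\rho_{ij}\ge\gamma p/8$. The larger of the two has size $m$, where $n/3K\le m\le\eps n$. Repeatedly delete from this pair a vertex with fewer than $\gamma pm/16$ neighbors in what remains of the other cluster. Neither cluster loses $\eps m$ vertices, since at the first such moment its deleted vertices and the remainder of the other cluster would contradict (i). Let $A,B$ be the final sets. By Lemma \ref{l:split}, split them into halves $A_0,A_1$ and $B_0,B_1$ so that every vertex of $A$ has at least $\gamma pm/64$ neighbors in $B_1$, and every vertex of $B$ has as many in $A_1$.

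\smallskip\noindent\emph{Step 2: typical sets.}
Now apply Lemma \ref{l:reg} to $G$ with parameter $\eps'$, and order $V$ cluster by cluster. Call a set $L$ with $|L|\ge n/2k$ \emph{typical} if
\begin{itemize}
\item[\textbf{(T1)}] $|L\cap V_i|\le(1+\nu/4)|V_i||L|/n$ for every cluster $V_i$;
\item[\textbf{(T2)}] $d(v,L)\ge\gamma p|L|/20$ for every $v\in V$.
\end{itemize}
By Lemma \ref{l:exp}, a typical set satisfies
\begin{equation}\label{e:typ}
|N(X)\cap L|\ge\min\{\gamma|L|/40,\ k|X|\}\qquad\text{for all }X\subseteq V.
\end{equation}

\begin{clm}\label{c:typ}
Let $L,L'$ be typical sets of the same size. If $X\subseteq L$ and $Y\subseteq L'$ satisfy $|X|,|Y|\ge\gamma|L|/50$ and $|X|+|Y|\ge(1-\nu/2)|L|$, then $e(X,Y)>0$. If $L,L'$ are disjoint, there is a perfect matching between them.
\end{clm}
\begin{proof}
Let $\kappa=n/((1+\nu/4)|L|)\le2k$. By \textbf{T1} there is a set $\widetilde X$ with $\lfloor\kappa|X\cap V_i|\rfloor$ vertices in each cluster $V_i$. Define $\widetilde Y$ likewise. These sets are large enough for \eqref{e:robust}. Two uses of Lemma \ref{l:reg}(ii) give
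\[
\nu dn\le e(\widetilde X,\widetilde Y)\le\kappa^2\big(e(X,Y)+10\eps'dn\big)+10\eps'dn,
\]
so $e(X,Y)>0$. If there is no perfect matching, Hall's theorem gives $X\subseteq L$ and $Y\subseteq L'$ with $e(X,Y)=0$ and $|X|+|Y|>|L|$. Then $|N(X)\cap L'|<|X|$, so $|X|>\gamma|L|/40$ by \eqref{e:typ}. The same holds for $Y$, contradicting the first part.
\end{proof}

The set $V^0\setminus(A\cup B)$ contains $W_2$ and has at least $(1-3\eps)n$ vertices. Split it into $k$ parts by Lemma \ref{l:split}; every vertex has at least $\gamma d/8k$ neighbors in each. Discard at most two vertices from each of two parts to obtain sets $U,U'$ of the same odd size $\ell$. Let $R$ be the union of $\lfloor\eps k\rfloor$ other parts. The sets $U,U',R$ are typical, and $\ell\le2n/k$ is an arbitrarily small fraction of both $|R|$ and $m$.

\smallskip\noindent\emph{Step 3: paths into the expander.}
Let $T=U\cup U'\cup V(M)$, so $|T|\le3\ell$. We claim that there are $|T|$ disjoint paths from $T$ to $A_0$ with interiors in $R$. Otherwise, by Menger's theorem, a set $S$ with $|S|<|T|$ separates $T$ from $A_0$ in $G[T\cup R\cup A_0]$. Let $X$ be the set of vertices reachable from $T\setminus S$ in $G[(T\cup R)\setminus S]$, and let $Y=R\setminus(X\cup S)$. Since $|S\cap R|<|T\setminus S|\le|X|$ and $N(X)\cap R\subseteq X\cup(S\cap R)$, we have $|N(X)\cap R|<2|X|$. Thus \eqref{e:typ} yields $|X\cap R|\ge\gamma|R|/40-3\ell$. Next, $N(A_0\setminus S)\cap R\subseteq Y\cup S$ and $|A_0\setminus S|\ge n/k$, so also $|Y|\ge\gamma|R|/40-3\ell$. But $|X\cap R|+|Y|\ge|R|-3\ell$ and $e(X,Y)=0$, contrary to Claim \ref{c:typ} with $L=L'=R$.

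\smallskip\noindent\emph{Step 4: covering the rest.}
Fix these paths, and let $Q$ be the set of their vertices outside $A_0$. Put $q=\ell+|M|$. As $\ell$ is odd, there is an integer $b\in[0.6m,0.7m]$ such that $\ell$ divides $n-|Q|-q-2b$. Choose $B_1\subseteq B'\subseteq B$ and $A_1\subseteq A'\subseteq A$ with $|B'|=b$ and $|A'|=b+q$, so that $A'$ contains the $2q$ ends of the paths in $A_0$. Let $W=V\setminus(Q\cup A'\cup B')$.

The set $W$ contains all the parts from Step 2 not used for $U,U',R$. So $|W|\ge(1-5\eps)n$, and every vertex has at least $\gamma d/9$ neighbors in $W$. Lemma \ref{l:split} splits $W$ into $k'=|W|/\ell\le2k$ typical sets $L_1,\ldots,L_{k'}$ of size $\ell$. Take perfect matchings between consecutive sets of the sequence $U,L_1,\ldots,L_{k'},U'$. Together with $M$ and the paths of Step 3, they form $q$ disjoint paths with ends in $A'\cap A_0$ whose interiors partition $V\setminus(A'\cup B')$. Let $M'$ pair the two ends of each. Then $t_{M'}(A',B')=0$. By Step 1 and Lemma \ref{l:reg}(i), Lemma \ref{l:core} applies to $G[A',B']$ and $M'$ with parameters $\gamma/100$ and $\eps$. Replacing each pair of the $M'$-cycle by its path gives an $M$-cycle of $G$.
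\end{proof}

\subsection{Degrees near one half}
We now split into the three cases familiar from stability proofs of Dirac's theorem (see, e.g., \cite{KLS}): a robust expander, two dense halves, and a nearly bipartite graph. The last case needs the most care, since moving a small set across a cut of a sparse graph may leave other vertices with no neighbors across it.

\begin{thm}\label{t:stab}
For every $0<\gamma\le1$ there is $\eta>0$ such that the following holds. Let $G$ be $(p,\eta)$-sparse and let $M$ be a pairing with $|M|\le\eta n$. Suppose that
\begin{itemize}
\item[\textbf{(S1)}] $d(v,V^0)\ge\gamma d$ for all $v\in V$;
\item[\textbf{(S2)}] $e(X,V)\ge d|X|/2-\eta dn$ for all $X\subseteq V$,
\end{itemize}
and that for every partition $(A,B)$ of $V$ with $|A|,|B|\ge0.49n$,
\begin{itemize}
\item[\textbf{(S3)}] there are two disjoint edges between $A\cap V^0$ and $B\cap V^0$;
\item[\textbf{(S4)}] $e(A\cap V^0)\ge\gamma d\cdot t_M(A,B)$.
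\end{itemize}
Then $G$ has an $M$-cycle.
\end{thm}
\begin{proof}
Take $\eta\ll\eps\ll\gamma$. Implicit constants depend only on $\gamma$, and we write $d^0(v,X)=d(v,X\cap V^0)$. By sparseness, any $O(\eps n)$ vertices meet $O(\eps dn)$ edges. Sparseness and \textbf{S2} give
\begin{equation}\label{e:half}
e(X,Y)\ge p|X|(|Y|-n/2)-2\eta dn\qquad\text{for all }X,Y\subseteq V.
\end{equation}
By Theorem \ref{t:robust} we may assume that some $X,Y$ violate \eqref{e:robust} with $\nu=\eps$. By \eqref{e:half}, both have size $n/2+O(\eps n)$. Let $I=X\cap Y$. Since $e(I,X\cup Y)\le2e(X,Y)$, another use of \eqref{e:half} gives $|I|(n/2-|I|)\le O(\eps n^2)$. So $|I|$ is within $O(\eps n)$ of $0$ or of $n/2$. Accordingly, there is a bisection $(A,B)$ with $e(A,B)=O(\eps dn)$ or with $e(A)=O(\eps dn)$.

\smallskip\noindent\emph{Case 1: $e(A,B)=O(\eps dn)$.}
While some $v\in V^0$ has fewer than $\gamma d/3$ neighbors in $V^0$ on its own side, move it across. Each move lowers the size of the cut in $G[V^0]$ by at least $\gamma d/3$, so there are $O(\eps n)$ moves. Then put each vertex of $V(M)$ on a side containing at least half of its neighbors in $V^0$. We still have $e(A,B)=O(\eps dn)$. For $X,Y\subseteq A$, applying \eqref{e:half} to $X$ and $Y\cup B$ gives $e(X,Y)\ge p|X||Y|-O(\eps dn)$, and the same holds in $B$.

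By \textbf{S3}, add at most two edges to $M$ to get a pairing $M^+$ with a positive even number of crossing pairs $a_1b_1,\ldots,a_{2j}b_{2j}$, where $a_i\in A$. Theorem \ref{t:robust}, with parameters $\gamma/4$ and $\frac12(\gamma/400)^2$, applies to $G[A]$ and to $G[B]$ with any pairing supported on $V(M^+)$. Apply it to $G[A]$ with $M^+[A]\cup\{a_1a_2,\ldots,a_{2j-1}a_{2j}\}$. In the resulting cycle, replace the $j$ auxiliary pairs by the $2j$ crossing pairs. This gives $j$ disjoint paths that cover $A$ and pair up $b_1,\ldots,b_{2j}$. Now apply the theorem to $G[B]$ with these $j$ pairs and $M^+[B]$, and substitute the paths. The result is an $M$-cycle.

\smallskip\noindent\emph{Case 2: $e(A)=O(\eps dn)$.}
By \textbf{S2}, $e(A,B)\ge dn/4-O(\eps dn)$. Every partition considered below differs from this one in $O(\eps n)$ vertices, up to exchanging the two sides. So it satisfies the same bound, and has imbalance $O(\eps n)$. For $X\subseteq A$ and $Y\subseteq B$, bounding $e(A\setminus X,B)$ and $e(X,B\setminus Y)$ by sparseness gives $e(X,Y)\ge p|X||Y|-O(\eps dn)$. This is positive if $|X|,|Y|\ge\eps^{1/3}n$.

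Let $\theta=\gamma d/6$. Call a partition \emph{$x$-clean} if every vertex has at least $x$ neighbors in $V^0$ on the opposite side.

\begin{clm}\label{c:finish}
Let $(A,B)$ be $\theta/2$-clean, with $t=t_M(A,B)\ge0$. Then $G$ has an $M$-cycle if either
\begin{enumerate}
\item[(a)] $d^0(v,A)\le\theta$ for all $v\in A$, or
\item[(b)] the set $Z=\{v\in A:d^0(v,A)\ge\theta/4\}$ has $w(Z)\ge0.9t$.
\end{enumerate}
\end{clm}
\begin{proof}
Split $A\cap V^0$ into three parts by Lemma \ref{l:split}, so that every vertex of $B\cup Z$ has at least $\theta/24$ neighbors in each.

Assume (a). By \textbf{S4}, some part $A_1$ is avoided by at least $\gamma dt/3=2\theta t$ edges of $G[A\cap V^0]$. Greedily choose a matching of $t$ of these edges and add it to $M$.

Assume (b). Some part $A_1$ has $w(Z\setminus A_1)\ge0.6t$. Move vertices of $Z\setminus A_1$ to $B$ one by one. Each move lowers the imbalance by $2w(v)\in\{1,2\}$, so we can stop when it is $0$ or $1$. If it is $1$, add to $M$ one edge inside $A\cap V^0$, which exists by \textbf{S4}.

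In both cases the imbalance is now $0$. Every vertex has at least $\theta/24-2\ge\gamma d/200$ neighbors on the opposite side and outside the enlarged pairing; for the vertices of $B$ these can be found in $A_1$. Apply Lemma \ref{l:core} to $G[A,B]$ with parameters $\gamma/200$ and $\eps^{1/3}$.
\end{proof}

It remains to find a partition to which the claim applies. No cut has more than $dn/4+\eta dn$ edges. So the procedure of Case 1, now used to increase the cut, reaches a $2\theta$-clean partition $(A,B)$ after $O(\eps n)$ moves. Name the sides so that $t=t_M(A,B)\ge0$. We may assume that (b) fails, so $w(Z)<0.9t$. By Lemma \ref{l:exp},
\begin{equation}\label{e:few}
\text{if }|Y|\le\gamma n/100,\text{ then at most }|Y|/200\text{ vertices have at least }\theta/4\text{ neighbors in }Y.
\end{equation}
Start with $S=Z$, and keep adding to $S$ any vertex $v$ with $d^0(v,S)\ge\theta/4$. At the first moment with $|S\setminus Z|>|Z|/100$ we would contradict \eqref{e:few}. So the final set has $w(S)\le1.02\,w(Z)<t$.

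Let $(A',B')$ minimize $e(A'\cap V^0)-\theta|A'\cap V^0|$ among the partitions that agree with $(A,B)$ outside $S\cap V^0$. Then place each $v\in S\cap V(M)$ in $A'$ if $d^0(v,A')\le\theta$, and in $B'$ otherwise. Now $d^0(v,A')\le\theta$ for $v\in S\cap A'$, and $d^0(v,A')\ge\theta$ for $v\in S\cap B'$. A vertex outside $S$ has $d^0(v,S)<\theta/4$, and also $d^0(v,A)<\theta/4$ if it lies in $A$. Together with \textbf{S1}, this shows that $(A',B')$ is $\theta/2$-clean and satisfies (a). So we are done if $t'=t_M(A',B')\ge0$.

Suppose that $t'<0$. As $t'\ge t-2w(S)$, we have $|t'|\le t$. Put $S^+=A\cap B'$ and $S^-=B\cap A'$, so that
\[
w(S^+)-w(S^-)=(t-t')/2\ge|t'|.
\]
Every $v\in S^+$ has $d^0(v,B)\ge2\theta$, and $B\subseteq B'\cup S^-$. By \eqref{e:few}, all but at most $|S^-|/200\le w(S^-)$ vertices of $S^+$ therefore have $d^0(v,B')\ge\theta$. These vertices have total weight at least $|t'|$, so (b) holds for the partition $(B',A')$.
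\end{proof}

\section{Structural properties of $\GNP$}\label{s:random}
Here $G\sim\GNP$ and $V=[n]$. For $p\ge\ln n/n$, the adjacency matrix of $G$ is w.h.p.\ within $O(\sqrt{np})$ of its expectation in operator norm \cite[Theorem 5.2]{LR}. Hence w.h.p.
\begin{equation}\label{e:jumbled}
\big|e(X,Y)-p|X||Y|\big|=O\big(\sqrt{np|X||Y|}\big)\qquad\text{for all }X,Y\subseteq V,
\end{equation}
and in particular $G$ is $(p,o(1))$-sparse. In the rest of the section $p$ satisfies \eqref{e:range}. Put $\xi_{uv}=(p-\mathbf 1_{uv\in E})/s$. These variables are independent and centered, have variance $1/n$, and satisfy $|\xi_{uv}|\le1/s=o(1)$.

\subsection{Edges and degrees}
\begin{clm}\label{c:edges}
W.h.p.\ the following hold.
\begin{itemize}
\item[\textbf{(R1)}] $e(A)\ge p\binom{|A|}2-0.5ns$ whenever $|A|\le0.51n$.
\item[\textbf{(R2)}] $e(A,V\setminus A)\ge p|A|(n-|A|)-0.7ns$ for every $A$.
\item[\textbf{(R3)}] $\sum_v(d_v-np)_+\le0.6ns$.
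\end{itemize}
\end{clm}
\begin{proof}
For a fixed $A$, the sums of the $\xi_{uv}$ corresponding to \textbf{R1} and \textbf{R2} have variance at most $0.131n$ and $n/4$. By Bennett's inequality each bound fails with probability at most $e^{-0.9n}=o(2^{-n})$. The sum in \textbf{R3} has mean at most $ns/2$ and, by the Efron--Stein inequality, variance at most $2ns^2$.
\end{proof}

\begin{clm}\label{c:small}
Let $\gamma_0=10^{-4}$. There is $\tau=\tau(n,p)\ge np/100$ such that w.h.p.\ $\tau\ge\min\{\delta(G),np/2\}+\gamma_0np$, no two vertices of $\mD=\{v:d_v<\tau\}$ are within distance $4$, and $|\mD|\le\min\{n^{0.2},1/p\}$.
\end{clm}
\begin{proof}
If $np>60\ln n$, take $\tau=0.6np$; then w.h.p.\ $\mD=\emptyset$ by Chernoff's bound. Otherwise let $X$ be binomial with parameters $n-1$ and $p$, and let $\tau$ be the least integer with $\Pr[X\le\tau]\ge n^{-0.9}$. Chernoff's bound gives $\Pr[X\le np/100]\le e^{-0.93np}$, so $\tau>np/100$. A vertex lies in $\mD$ with probability less than $n^{-0.9}$, so w.h.p.\ $|\mD|\le n^{0.2}<1/p$. The expected number of paths of length between $1$ and $4$ with both ends in $\mD$ is $O(n(np)^4n^{-1.8})=o(1)$.

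For $j\ge np/200$ we have $\Pr[X=j]\le400\Pr[X=j-1]$, and hence $\Pr[X\le j]\le401\Pr[X\le j-1]$. So $\tau'=\tau-\lceil\gamma_0np\rceil$ satisfies $\Pr[X\le\tau']\ge n^{-0.94}$. Two given vertices both have degree at most $\tau'$ with probability at most $(1-p)^{-2}\Pr[X\le\tau']^2$. By Chebyshev's inequality, w.h.p.\ $\delta(G)\le\tau'$.
\end{proof}

\subsection{A large set inducing small degrees}
A graph with an independent set of more than $n/2$ vertices is not Hamiltonian. So the next lemma gives a strategy for the adversary.

\begin{lem}\label{l:upper}
W.h.p.\ there is $A\subseteq V$ with $|A|\ge\frac n2+\frac{s}{100p}$ and $\Delta(G[A])\le\frac{np}2-\frac s{10}$.
\end{lem}

Define
\[
\mE(A)=\sum_{\{u,v\}\subseteq A}\xi_{uv}=\frac1s\left(p\binom{|A|}2-e(A)\right),\qquad g(k)=\max_{|A|=k}\mE(A).
\]
We show that $g$ has positive slope just above $n/2$. This bounds every degree in an optimal set, by a local optimality argument like that of Lov\'asz \cite{Lov}. To estimate the slope we pass to a Gaussian model, as Dembo, Montanari and Sen \cite{DMS} did for extremal cuts. Let $\widetilde\mE$ and $\widetilde g$ be defined in the same way from independent $N(0,1/n)$ variables $z_{uv}$. Put $b=10^{-10}$ and $k_0=\lceil\frac n2+\frac s{100p}\rceil$, and note that $k_0=n/2+o(n)$.

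\begin{clm}\label{c:gauss}
There is an integer $k$ with $\Omega(n)\le k-k_0\le bn+o(n)$ and $\E\widetilde g(k)-\E\widetilde g(k_0)\ge0.18(k-k_0)$.
\end{clm}
\begin{proof}
Identify a set with the vector $\sigma\in\{\pm1\}^n$ that is positive on it. Let $\zeta_1,\ldots,\zeta_n$ be further independent standard Gaussians, and put
\[
\mH(\sigma)=\sum_{u<v}z_{uv}\sigma_u\sigma_v+\sum_v\zeta_v\sigma_v,\qquad
f(x)=\E\max_\sigma\Big(\mH(\sigma)+x\sum_v\sigma_v\Big).
\]
Let $y(k)$ be the expected maximum of $\mH$ over sets of size $k$, so $y(k)\le f(0)$. Choosing $\sigma_v=\operatorname{sign}\zeta_v$ shows that $f(0)\ge0.79n$. Also $f(0)=O(n)$, since $\mH$ consists of $2^n$ Gaussians of variance $O(n)$.

Let $k>n/2$, and let $A,A'$ be $k$-sets with $|A\setminus A'|=j$, so $j\le n/2$. The increment of $4\widetilde\mE$ between them has variance $16j(2k-1-j)/n$, and that of $\mH$ has variance $16j(n-j)/n$. The Sudakov--Fernique inequality, applied in both directions, gives
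\begin{equation}\label{e:SF}
\sqrt{1+\tfrac{2k-1-n}{n}}\;y(k)\le4\,\E\widetilde g(k)\le\sqrt{1+\tfrac{2(2k-1-n)}{n}}\;y(k).
\end{equation}

Next we show that for some absolute $c>0$,
\begin{equation}\label{e:susc}
cxn\le f'(x)\le xn\qquad(0\le x\le1).
\end{equation}
Let $\sigma^*$ be the almost surely unique maximizer in $f(x)$, so $f'(x)=\sum_v\E\sigma^*_v$. Fix $v$, omit the term $(\zeta_v+x)\sigma_v$ from the function being maximized, and let $2T_v$ be its maximum subject to $\sigma_v=1$ minus its maximum subject to $\sigma_v=-1$. Then $\sigma_v^*=\operatorname{sign}(T_v+\zeta_v+x)$. The variable $T_v$ is independent of $\zeta_v$. It is also symmetric, since negating all the variables $z_{uv}$ at $v$ negates it. Hence
\[
\E\sigma^*_v=\Pr\big[|T_v+\zeta_v|<x\big]\le x.
\]
The best vector with the opposite sign at $v$ falls short of the maximum by $2|T_v+\zeta_v+x|$. This is at most the loss caused by changing only $\sigma_v^*$. Summing over $v$,
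\[
\sum_v|T_v+\zeta_v+x|\le2\max_\sigma\sum_{u<v}z_{uv}\sigma_u\sigma_v+\sum_v|\zeta_v+x|.
\]
The right side has expectation $O(n)$, so by symmetry between the vertices $\E|T_v|=O(1)$. Thus $T_v$ lies in a fixed bounded interval with probability at least $\frac12$, and so $\Pr[|T_v+\zeta_v|<x]\ge cx$. This proves \eqref{e:susc}.

By Gaussian concentration for each of the $n+1$ possible sizes,
\[
f(x)=\max_k\big(y(k)+x(2k-n)\big)+o(n).
\]
Let $k$ attain the maximum for $x=b$, and put $\mu=2k-n$. By \eqref{e:susc},
\[
y(k)+b\mu\ge f(0)+cb^2n/2-o(n),\qquad y(k)+2b\mu\le f(2b)\le f(0)+2b^2n.
\]
As $y(k)\le f(0)$, it follows that $cbn/2-o(n)\le\mu\le2bn+o(n)$. Now \eqref{e:SF} gives
\[
4\,\E\widetilde g(k)\ge(1+0.49\mu/n)(f(0)-b\mu)-o(n)\ge f(0)+0.38\mu-o(n),
\]
and also $4\,\E\widetilde g(k_0)\le f(0)+o(n)$. Since $\mu=2(k-k_0)+o(n)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:upper}]
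We transfer the claim to $G$ by Lindeberg's replacement method. For any $j$, the function $\beta^{-1}\ln\sum_{|A|=j}e^{\beta\mE(A)}$ is within $n/\beta$ of $g(j)$. Its third derivative in each variable $\xi_{uv}$ has absolute value at most $\beta^2$. The variables $\xi_{uv}$ and $z_{uv}$ have the same first two moments, and third absolute moments $O(1/ns)$. Replacing them one at a time and using Taylor's formula, with $\beta=s^{1/3}$, we get
\[
|\E g(j)-\E\widetilde g(j)|=O(n/\beta+\beta^2n/s)=o(n).
\]
By the Efron--Stein inequality, $g(j)$ has variance at most $n/2$. So w.h.p.\ $g(k)-g(k_0)>0.15(k-k_0)$, with $k$ as in Claim \ref{c:gauss}.

Let $k_1$ maximize $g(j)-0.15j$ over $k_0\le j\le k$. Then $k_1>k_0$, and so $g(k_1)-g(k_1-1)\ge0.15$. Let $A_0$ attain $g(k_1)$. Deleting any vertex from $A_0$ lowers $\mE$ by at least $0.15$, which means that
\begin{equation}\label{e:A0}
d(v,A_0)\le p(k_1-1)-0.15s\qquad\text{for all }v\in A_0.
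\end{equation}

The set $A_0$ is too large, and we have to shrink it so that all degrees drop in proportion. By Bennett's inequality, with the bound $\xi_{uv}\le1/400$, a fixed $j$-set $Y$ has $\mE(Y)>0.01j$ with probability at most $(2\cdot10^4j/n)^{2j}$. Since $\sum_{1\le j\le2bn}(4\cdot10^8ej/n)^j=o(1)$, w.h.p.
\begin{equation}\label{e:Y}
e(Y,Y)\ge|Y|\big(p(|Y|-1)-0.02s\big)\qquad\text{whenever }|Y|\le2bn.
\end{equation}
Put $\theta=pk_0-0.12s$, and let $A$ maximize $\theta|A|-e(A)$ among subsets of $A_0$ with at least $k_0-1$ vertices. Suppose that $|A|=k_0-1$. Then every vertex of $Y=A_0\setminus A$ has at least $\theta$ neighbors in $A$, and $|Y|=k_1-k_0+1\le2bn$. By \eqref{e:A0} and \eqref{e:Y},
\[
\theta|Y|\le e(Y,A_0)-e(Y,Y)\le|Y|\big(p(k_0-1)-0.13s\big),
\]
a contradiction. Hence $|A|\ge k_0$. Comparing $A$ with the sets $A\setminus\{v\}$ now gives $\Delta(G[A])\le\theta\le np/2-s/10$.
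\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:chvatal}}\label{s:proofs}
The lower bounds in the first two theorems are both cases of the following lemma.

\begin{lem}\label{l:lower}
Let $p$ satisfy \eqref{e:range}, and let $\mD$ and $\gamma_0$ be as in Claim \ref{c:small}. W.h.p.\ $G-H$ is Hamiltonian for every $H\subseteq G$ such that
\begin{enumerate}
\item[(i)] $\delta(G-H)\ge2$, and $d_{G-H}(v)\ge\gamma_0np$ for all $v\notin\mD$;
\item[(ii)] $\sum_v(d_H(v)-np/2+3s)_+\le0.3ns$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume \eqref{e:jumbled} and the conclusions of Claims \ref{c:edges} and \ref{c:small}. Let $G^*$ be obtained from $G-H$ by deleting $\mD$. For each $x\in\mD$ choose two of its neighbors in $G-H$, and let $M$ be the set of these pairs. The vertices of $\mD$ are at distance more than $4$ from each other. So $M$ is a pairing in $G^*$, and every vertex has at most three neighbors in $\mD\cup V(M)$. In particular only $o(ns)$ edges meet this set. An $M$-cycle of $G^*$ yields a Hamilton cycle of $G-H$, so it suffices to check the hypotheses of Theorem \ref{t:stab} with $\gamma=\gamma_0/2$.

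The graph $G^*$ is $(p,o(1))$-sparse, $|M|=o(n)$, and \textbf{S1} follows from (i). By (ii),
\[
\sum_{v\in X}d_H(v)\le(np/2-3s)|X|+0.3ns\qquad\text{for all }X.
\]
With \eqref{e:jumbled} and $s=o(np)$, this gives \textbf{S2}. Now let $(A,B)$ be a partition of $V(G^*)$ as in Theorem \ref{t:stab}, so that $3|A|\ge1.46n$ and $|A|\le0.51n$.

For \textbf{S3} assume that $|A|\le|B|$. By \textbf{R2},
\[
e_{G^*}(A\cap V^0,B\cap V^0)\ge p|A|(n/2-|A|)+3s|A|-ns-o(ns)\ge0.4ns>n.
\]
These edges cannot form a star, so two of them are disjoint.

For \textbf{S4} assume that $t=t_M(A,B)>0$. Since $|M|=|\mD|$, we have $|A|-n/2\ge t/2-|\mD|$. By \textbf{R1} and $p|\mD|\le1$,
\[
2e_{G^*}(A\cap V^0)\ge p|A|(|A|-n/2)+3s|A|-1.3ns-o(ns)\ge p|A|t/2\ge npt/5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
W.h.p.\ $\delta(G)\ge2$. Let $H$ obey the budgets $\wbd(3)$. Condition (i) of Lemma \ref{l:lower} holds because $\tau\ge np/100$. Each term in (ii) is at most $(d_v-np)_+/2$, so (ii) follows from \textbf{R3}. Hence $G-H$ is Hamiltonian.

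For the second statement, take $A$ from Lemma \ref{l:upper}. By Chebyshev's inequality, the expected number of vertices of degree less than $0.6np$ is $O(s^2/np^2)=o(s/p)$. So w.h.p.\ more than $n/2$ vertices remain when these are removed from $A$. The subgraph $H$ induced by the remaining vertices obeys the budgets $\wbd(\frac1{10})$, and $G-H$ has an independent set of more than $n/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Suppose that $\Delta(H)\le\min\{\delta(G)-2,\,np/2-3s\}$. Every vertex keeps at least two edges, and by Claim \ref{c:small} every vertex outside $\mD$ keeps at least $\gamma_0np$. The sum in (ii) is zero, so Lemma \ref{l:lower} gives the lower bound. For the upper bound, either delete all but one of the edges at a vertex of minimum degree, or delete the edges inside the set given by Lemma \ref{l:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spectral}]
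Let $G'$ be the subgraph and let $p=d/n$. The expander mixing lemma (see \cite{AS}) states that
\[
\big|e_G(X,Y)-p|X||Y|\big|\le\lambda\sqrt{|X||Y|(1-|X|/n)(1-|Y|/n)}.
\]
As $\lambda\ge1$, the graph $G'$ is $(p,1/C)$-sparse. We apply Theorem \ref{t:stab} with $M=\emptyset$ and $\gamma=1/8$. Conditions \textbf{S1} and \textbf{S2} are immediate.

If \textbf{S3} fails, the edges across the partition form a star, so $G'-z$ is disconnected for some vertex $z$. A smallest component $U$ has $|U|<n/2$ and minimum degree at least $(d+\lambda)/2$. But the average degree of $G[U]$ is at most $\lambda+(d-\lambda)|U|/n<(d+\lambda)/2$, a contradiction.

For \textbf{S4}, let $t=|A|-|B|>0$. Since $e_G(A,B)\le(d+\lambda)|A||B|/n$,
\[
2e_{G'}(A)\ge(d+\lambda)|A|\left(\frac12-\frac{|B|}n\right)=\frac{(d+\lambda)|A|t}{2n}\ge\frac{dt}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chvatal}]
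Let $\beta=\eps/1000$, and choose $C$ so that w.h.p.\ $\delta(G)\ge(1-\beta)np$. Assume \eqref{e:jumbled}, and let $G'=G-H$. For $i=1$ the second alternative is impossible, so $\delta(G')\ge\eps np/2$. We apply Theorem \ref{t:robust} with $M=\emptyset$, $\gamma=\eps/2$ and $\nu=\beta^2$.

Let $5\beta n\le|X|\le|Y|$ and $|X|+|Y|\ge(1-\nu)n$. Shrinking $X$ if necessary, we may assume that $|X|\le n/2$. Put $i=|X|-\lceil\beta n\rceil$. Under the first alternative, at least $\beta n$ vertices of $X$ have degree in $G'$ at least
\[
p(i+\eps n-\beta n)\ge p(n-|Y|+\eps n/2).
\]
Under the second, at least $i+\lfloor\eps n\rfloor$ vertices have degree in $G'$ at least $p(n-|X|+\eps n/2)$, and at least $\beta n$ of them lie in $Y$. Use \eqref{e:jumbled} to bound the number of edges from these vertices to $V\setminus Y$ in the first case, and to $V\setminus X$ in the second. In both cases $e_{G'}(X,Y)\ge(\beta\eps/2-o(1))pn^2\ge\nu pn^2$, which is \eqref{e:robust}.
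\end{proof}

\section{Concluding remarks and further research directions}\label{s:conclusion}
For $p\ge(c^*+\eps)\ln n/n$, Theorem \ref{t:local} places $(np/2-r_\ell(G,\HAM))/s$ between $\frac1{10}$ and $3$. Neither constant has been optimized, and we do not know whether this ratio converges. A natural first step would be to decide whether the local resilience is then, up to $o(s)$, the minimum of $\Delta(G[A])$ over all sets with $|A|>n/2$.

The strategy behind the second half of Theorem \ref{t:main} spends nearly $np/2$ deletions at some vertices whose degree may be below $np$. So it does not show that the error term is also of the right order for the smaller budgets $d_v/2-Ks$. For $p=\frac12$ this follows from a theorem of Minzer, Sah and Sawhney \cite{MSS}, who found a bisection in which every vertex has $\Omega(\sqrt n)$ more neighbors on its own side than across. We have not proved it for other values of $p$.

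Finally, the constant $C$ in Theorem \ref{t:spectral} is very large, because of the regularity lemma. It would be interesting to know for which ratios $d/\lambda$ the bound $(d+\lambda)/2+O(1)$ remains valid.

\end{document}
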